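\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Hn}{\mathbf{H}_n}
\newcommand{\gH}{\nabla_{\mathrm{H}}}
\newcommand{\DH}{\Delta_{\mathrm{H}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the decay estimates for damped waves on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Palmieri's decay estimates for the linear damped wave equation on the Heisenberg group $\mathbf{H}_n$, with and without integrability of the data. The proof combines two energy identities, a reciprocity identity and an average over a box. It uses no Fourier transform, spectral theorem, heat semigroup or explicit formula for the propagator. We also show that two of the six estimates, as printed in the original preprint, omit a necessary term $\|u_0\|_{L^2}$, which is present in their original proof.
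\end{abstract}

\end{frontmatter}

\section{Introduction}

The subject of this note is the decay in $L^2(\Hn)$ of $u$, $\partial_t u$ and $\gH u$, where $u$ solves
\begin{align}\label{CP}
\begin{cases}
\partial_t^2 u-\Delta_{\mathrm{H}} u+\partial_t u=0 & \mbox{in } (0,\infty)\times\Hn,\\
u(0,\cdot)=u_0,\quad \partial_t u(0,\cdot)=u_1 & \mbox{in } \Hn.
\end{cases}
\end{align}

The Euclidean estimates are due to Matsumura \cite{Mat76}. Their counterpart on $\Hn$ was obtained by Palmieri \cite{Pal} and applied in \cite{GP20} to find the critical exponent of the semilinear problem. For related results on graded groups see \cite{RT18,KMRT}, and for structural damping on $\Hn$ see \cite{PC26}. A parallel line of research compares abstract damped wave equations with heat equations; see \cite{IN03,CH03,RTY11,ITW,Sob24} and the recent work \cite{KLT26}.

We keep the conventions of \cite{Pal}. Thus $\Hn$ is $\mathbb{R}^n\times\mathbb{R}^n\times\mathbb{R}$ with the product
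\begin{equation*}
(x,y,\tau)\circ(x',y',\tau')=\big(x+x',\,y+y',\,\tau+\tau'+\tfrac12(x\cdot y'-x'\cdot y)\big),
\end{equation*}
and $\Q\doteq 2n+2$ is its homogeneous dimension. The left-invariant fields $X_j\doteq\partial_{x_j}-\frac{y_j}{2}\partial_\tau$ and $Y_j\doteq\partial_{y_j}+\frac{x_j}{2}\partial_\tau$ define
\begin{equation*}
\gH f\doteq(X_1f,\dots,X_nf,Y_1f,\dots,Y_nf),\qquad \Delta_{\mathrm{H}}\doteq\sum_{j=1}^n(X_j^2+Y_j^2).
\end{equation*}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\Hn)$. The space $H^1(\Hn)$ consists of the $f\in L^2(\Hn)$ whose distributional gradient $\gH f$ is square integrable, and $\|f\|_{H^1}^2\doteq\|f\|^2+\|\gH f\|^2$. All functions are real-valued; complex solutions are split into real and imaginary parts.

Two approaches to the decay estimates are known. The proof in \cite{Pal}, which builds on \cite{RT18}, takes the group Fourier transform, expands in Hermite functions and estimates the resulting ordinary differential equations zone by zone. The second approach, the shortest of which we are aware, starts from the heat semigroup bound $\|\mathrm{e}^{t\Delta_{\mathrm{H}}}\|_{L^1\to L^2}\leq Ct^{-\Q/4}$ (cf.\ \cite{Fol75,VSC92}) and transfers it to \eqref{CP}. The transfer is made through the diffusion phenomenon by Radu, Todorova and Yordanov \cite{RTY11} (see \cite{Sob24} for an energy method), and through the spectral theorem and zone by zone multiplier estimates by Ikeda, Taniguchi and Wakasugi \cite[Theorem 2.2]{ITW}. In this approach the exponent $\Q/4$ is an input, which needs its own proof, for instance by Nash's argument \cite{Nash58}.

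Here we apply Nash's argument to \eqref{CP} itself, so that both the heat equation and the transfer step disappear. The obstacle is that this argument requires an $L^1$ bound for the solution, which is not at our disposal for a wave equation. However, that bound serves only to control a local average of the solution in $L^2$. By duality and left invariance, this average is controlled directly by the $L^1$ norms of the \emph{data} (Lemma \ref{Lem Nash}). The same duality gives the faster decay of $\partial_tu$ without higher order energies. The only result that we quote is the existence of finite energy solutions.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{Pal}}]\label{Main Thm}
There is a constant $C=C(n)$ with the following property. If $u\in\mathcal{C}([0,\infty),H^1(\Hn))\cap\mathcal{C}^1([0,\infty),L^2(\Hn))$ solves \eqref{CP} with $(u_0,u_1)\in H^1(\Hn)\times L^2(\Hn)$, then for all $t\geq0$
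\begin{align}
\|u(t)\| &\leq C\,\big(\|u_0\|+\|u_1\|\big), \label{u L2}\\
\|\gH u(t)\| &\leq C(1+t)^{-\frac12}\big(\|u_0\|_{H^1}+\|u_1\|\big), \label{grad L2}\\
\|\partial_tu(t)\| &\leq C(1+t)^{-1}\big(\|u_0\|_{H^1}+\|u_1\|\big). \label{ut L2}
\end{align}
If moreover $A\doteq\|u_0\|_{L^1}+\|u_1\|_{L^1}$ is finite, then for all $t\geq0$
\begin{align}
\|u(t)\| &\leq C(1+t)^{-\frac{\Q}{4}}\big(A+\|u_0\|+\|u_1\|\big), \label{u L1}\\
\|\gH u(t)\| &\leq C(1+t)^{-\frac{\Q}{4}-\frac12}\big(A+\|\gH u_0\|+\|u_1\|\big), \label{grad L1}\\
\|\partial_tu(t)\| &\leq C(1+t)^{-\frac{\Q}{4}-1}\big(A+\|\gH u_0\|+\|u_1\|\big). \label{ut L1}
\end{align}
\end{theorem}

\begin{remark}\label{Rem statement}
Estimates \eqref{u L2} and \eqref{u L1}--\eqref{ut L1} are exactly those of \cite{Pal} (we always refer to the arXiv version). There, \eqref{grad L2} and \eqref{ut L2} are printed with $\|\gH u_0\|$ in place of $\|u_0\|_{H^1}$. In that form they are false, as we prove in Proposition \ref{Prop false}. The form above is the one that the argument of \cite{Pal} yields, since the low frequency bounds in \cite[Remarks 4 and 5]{Pal} contain $\|u_0\|$.
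\end{remark}

Section \ref{Sec averages} contains the facts about $\Hn$ that we need, and Section \ref{Sec energy} those about the equation. Theorem \ref{Main Thm} is proved in Section \ref{Sec proof}. Section \ref{Sec final} justifies Remark \ref{Rem statement} and discusses other groups. The symbol $\lesssim$ hides a constant that depends only on $n$, unless we say otherwise.

\section{Averages on the Heisenberg group}\label{Sec averages}

Lebesgue measure on $\Hn$ is invariant under left translations, right translations and inversion. For $f,g\in L^2(\Hn)$ we put
\begin{equation*}
(f\star g)(\eta)\doteq\langle f(\eta\circ\cdot),g\rangle=\int_{\Hn}f(\zeta)\,g(\eta^{-1}\circ\zeta)\,\dd\zeta .
\end{equation*}
Minkowski's integral inequality gives Young's inequality
\begin{equation}\label{Young}
\|f\star g\|\leq\|f\|_{L^1}\|g\|.
\end{equation}
For $r>0$ consider the box $B_r\doteq\{(x,y,\tau):|(x,y)|\leq r,\ |\tau|\leq r^2\}$, whose measure is $|B_r|=|B_1|\,r^{\Q}$, and let $\chi_r\doteq|B_r|^{-1}\mathbf{1}_{B_r}$. Then $\|\chi_r\|=|B_r|^{-1/2}$, and $(f\star\chi_r)(\eta)$ is the mean of $f$ over $\eta\circ B_r$. The next lemma is the classical pseudo-Poincar\'e inequality. For its use in deriving Nash and Sobolev inequalities on groups, see Robinson \cite{Rob91} and Coulhon and Saloff-Coste \cite{CSC93}.

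\begin{lemma}\label{Lem Poincare}
If $f\in H^1(\Hn)$ and $r>0$, then $\|f-f\star\chi_r\|\leq5r\,\|\gH f\|$.
\end{lemma}

\begin{proof}
The space $\mathcal{C}_0^\infty(\Hn)$ is dense in $H^1(\Hn)$. Indeed, one multiplies by a cut-off $\theta(x/R,y/R,\tau/R^2)$, whose horizontal gradient is $O(1/R)$, and then mollifies by left translations, which commute with $\gH$. So we may assume $f\in\mathcal{C}_0^\infty(\Hn)$.

Let $\omega(\zeta)\doteq\|f(\cdot\circ\zeta)-f\|$. By right invariance of the measure, $\omega(\zeta\circ\zeta')\leq\omega(\zeta)+\omega(\zeta')$. For $a,b\in\mathbb{R}^n$ we have
\begin{equation*}
f(\eta\circ(a,b,0))-f(\eta)=\int_0^1(a,b)\cdot(\gH f)(\eta\circ(sa,sb,0))\,\dd s,
\end{equation*}
whence $\omega(a,b,0)\leq|(a,b)|\,\|\gH f\|$. Given $(x,y,\tau)\in B_r$, choose $a,b$ with $|a|,|b|\leq r$ and $a\cdot b=\tau$. Then
\begin{equation*}
(x,y,\tau)=(x,y,0)\circ(a,0,0)\circ(0,b,0)\circ(-a,0,0)\circ(0,-b,0).
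\end{equation*}
Therefore $\omega\leq5r\|\gH f\|$ on $B_r$, and it remains to average over $B_r$.
\end{proof}

\section{Energy solutions and their properties}\label{Sec energy}

From now on a prime denotes the time derivative, and a \emph{solution} is a distributional solution in the class of Theorem \ref{Main Thm}. By the density of $\mathcal{C}_0^\infty(\Hn)$ in $H^1(\Hn)$, the equation is equivalent to
\begin{equation}\label{weak}
\frac{\dd}{\dd t}\langle u+u',\psi\rangle=-\langle\gH u,\gH\psi\rangle\qquad\mbox{for all }\psi\in H^1(\Hn).
\end{equation}
Every pair of data in $H^1(\Hn)\times L^2(\Hn)$ determines a unique solution. This is the standard well-posedness theorem for second order equations \cite[Chapter 3, Theorems 8.1 and 8.2]{LM72}, applied to $\mathrm{e}^{t/2}u$ and to the symmetric form $\langle\gH f,\gH g\rangle-\frac14\langle f,g\rangle$ on $H^1(\Hn)$.

With a solution $u$ we associate the functions of time
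\begin{equation*}
e_u\doteq\|u'\|^2+\|\gH u\|^2,\qquad E_u\doteq e_u+\|u+u'\|^2+\|\gH u\|^2 .
\end{equation*}
The inequality $\|f+g\|^2\leq2\|f\|^2+2\|g\|^2$ shows that
\begin{equation}\label{equiv}
\tfrac12\|u\|^2\leq E_u\leq2\|u\|^2+3e_u .
\end{equation}
The following identities are well known; see for example \cite[Section 2.1]{Sob24}.

\begin{lemma}\label{Lem energy}
Every solution satisfies $e_u'=-2\|u'\|^2$ and $E_u'=-2e_u$. Consequently,
\begin{equation}\label{gain}
(1+t)\,e_u(t)\leq E_u(t/2)\leq E_u(0)\qquad\mbox{for all }t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ is $\mathcal{C}^1$ with values in $H^1$ and $\mathcal{C}^2$ with values in $L^2$. Then \eqref{weak} reads $\langle u'+u'',\psi\rangle=-\langle\gH u,\gH\psi\rangle$. The choices $\psi=u'$ and $\psi=u+u'$ give
\begin{equation*}
e_u'=-2\|u'\|^2,\qquad\big(\|u+u'\|^2+\|\gH u\|^2\big)'=-2\|\gH u\|^2,
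\end{equation*}
and the sum is $E_u'=-2e_u$. For a general $u$, apply this to the solutions $h^{-1}\int_t^{t+h}u(s)\,\dd s$, which have the required regularity, and let $h\to0^+$ in the integrated identities. Finally, $e_u$ and $E_u$ are nonincreasing, and $E_u(t/2)=E_u(t)+2\int_{t/2}^te_u(s)\,\dd s\geq(1+t)\,e_u(t)$.
\end{proof}

Given $\varphi\in L^2(\Hn)$, let $v$ be the solution with data $(0,\varphi)$. Since $E_v(0)=2\|\varphi\|^2$, it follows from \eqref{equiv} and \eqref{gain} that
\begin{equation}\label{v bounds}
\|v(t)\|\leq2\|\varphi\|,\qquad\|v(t)+v'(t)\|\leq2\|\varphi\|,\qquad e_v(t)\leq\frac{2\|\varphi\|^2}{1+t}.
\end{equation}
These bounds are passed on to other solutions by a form of Lagrange's reciprocity identity.

\begin{lemma}\label{Lem reciprocity}
Let $\varphi$ and $v$ be as above, and let $u$ be a solution with data $(u_0,u_1)$. Then, for all $t\geq0$,
\begin{align}
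\langle u(t),\varphi\rangle&=\langle u_0,v(t)+v'(t)\rangle+\langle u_1,v(t)\rangle,\label{rec 1}\\
\langle u'(2t),\varphi\rangle&=\langle u'(t),v'(t)\rangle-\langle\gH u(t),\gH v(t)\rangle.\label{rec 2}
\end{align}
\end{lemma}

\begin{proof}
For $t,s\geq0$ put $W(t,s)\doteq\langle u(t),v(s)\rangle+\langle u'(t),v(s)\rangle+\langle u(t),v'(s)\rangle$. By \eqref{weak} for $u$ and for $v$,
\begin{equation*}
\partial_tW=\langle u'(t),v'(s)\rangle-\langle\gH u(t),\gH v(s)\rangle=\partial_sW .
\end{equation*}
These derivatives are continuous, so $W(t,s)=W(t+s,0)=\langle u(t+s),\varphi\rangle$. Evaluating $W$ at $(0,t)$ gives \eqref{rec 1}, and evaluating $\partial_tW$ at $(t,t)$ gives \eqref{rec 2}.
\end{proof}

\section{Proof of Theorem \ref{Main Thm}}\label{Sec proof}

We first estimate $u$ and $E_u$. The bounds for the derivatives then follow by halving the time.

\subsection{Estimates for $u$}

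The choice $\varphi=u(t)$ in \eqref{rec 1}, together with \eqref{v bounds}, gives $\|u(t)\|\leq2(\|u_0\|+\|u_1\|)$. This is \eqref{u L2}.

In the rest of this subsection $A=\|u_0\|_{L^1}+\|u_1\|_{L^1}$ is finite. The key step is a Nash inequality in which $A$ takes the place of $\|u(t)\|_{L^1}$. It is close in spirit to the use of translation invariance by Pittet and Saloff-Coste \cite{PSC00} to obtain the decay of random walks from $L^2$ information.

\begin{lemma}\label{Lem Nash}
For all $t\geq0$ and $r>0$,
\begin{equation*}
\|u(t)\|\leq5r\,\|\gH u(t)\|+2|B_r|^{-1/2}A .
\end{equation*}
\end{lemma}

\begin{proof}
Let $v$ be the solution with data $(0,\chi_r)$. For each $\eta\in\Hn$ the translate $u(t,\eta\circ\cdot)$ is a solution, because $\gH$ is left-invariant. For these translates, \eqref{rec 1} says that
\begin{equation*}
u(t)\star\chi_r=u_0\star\big(v(t)+v'(t)\big)+u_1\star v(t).
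\end{equation*}
Hence $\|u(t)\star\chi_r\|\leq2A\|\chi_r\|=2|B_r|^{-1/2}A$ by \eqref{Young} and \eqref{v bounds}. Now apply Lemma \ref{Lem Poincare} to $u(t)$.
\end{proof}

Next we let the radius grow with time, as in Schonbek's splitting method \cite{Sch85}. A modified energy is combined with Nash's inequality in a similar way in \cite{BDMMS}, for kinetic equations whose solutions do obey an $L^1$ bound.

\begin{proposition}\label{Prop decay}
For all $t\geq0$ we have $E_u(t)\lesssim(1+t)^{-\Q/2}\big(A^2+\|\gH u_0\|^2+\|u_1\|^2\big)$.
\end{proposition}

\begin{proof}
By \eqref{equiv} and Lemma \ref{Lem Nash}, there is $K=K(n)>0$ such that
\begin{equation}\label{Nash E}
E_u(t)\leq K\big(r^2e_u(t)+r^{-\Q}A^2\big)\qquad\mbox{for all }t\geq0,\ r\geq1 .
\end{equation}
Put $\rho(t)\doteq1+\frac{4t}{(\Q+2)K}$. From $E_u'=-2e_u$ and \eqref{Nash E} with $r^2=\rho(t)$ we get
\begin{equation*}
\big(\rho^{\Q/2+1}E_u\big)'=\frac2K\,\rho^{\Q/2}E_u-2\rho^{\Q/2+1}e_u\leq2A^2 .
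\end{equation*}
Thus $E_u(t)\leq\rho(t)^{-\Q/2-1}\big(E_u(0)+2A^2t\big)$. To conclude, note that $E_u(0)\leq K(e_u(0)+A^2)$ by \eqref{Nash E} with $r=1$.
\end{proof}

The right-hand side of \eqref{u L1} does not contain $\gH u_0$. To remove this term we turn $u_0$ into an initial velocity, in the manner of Morawetz \cite{Mor61}. For $j=0,1$ let $w_j$ be the solution with data $(0,u_j)$. By \eqref{rec 1}, $\langle w_j(t),\varphi\rangle=\langle u_j,v(t)\rangle$, and hence also $\langle w_0'(t),\varphi\rangle=\langle u_0,v'(t)\rangle$. Since $\varphi$ is arbitrary, \eqref{rec 1} for $u$ becomes $u=(w_0+w_0')+w_1$. Therefore
\begin{equation*}
\|u(t)\|\leq\sqrt{E_{w_0}(t)}+\sqrt{2E_{w_1}(t)},
\end{equation*}
and Proposition \ref{Prop decay}, applied to $w_0$ and $w_1$, gives \eqref{u L1}.

\subsection{Estimates for $\partial_tu$}

Fix $t$, and use \eqref{rec 2} at time $t/2$ with $\varphi=u'(t)$. By the Cauchy--Schwarz inequality and \eqref{v bounds},
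\begin{equation*}
\|u'(t)\|^4\leq e_u(t/2)\,e_v(t/2)\leq\frac{4\,e_u(t/2)}{1+t}\,\|u'(t)\|^2 .
\end{equation*}
Together with \eqref{gain}, this yields
\begin{equation}\label{gain 2}
\|u'(t)\|^2\leq\frac{4\,e_u(t/2)}{1+t}\leq\frac{8\,E_u(t/4)}{(1+t)^2}.
\end{equation}
Since $E_u(t/4)\leq E_u(0)\leq3(\|u_0\|_{H^1}^2+\|u_1\|^2)$, we obtain \eqref{ut L2}. If $A$ is finite, we bound $E_u(t/4)$ by Proposition \ref{Prop decay} instead and obtain \eqref{ut L1}.

\subsection{Estimates for $\gH u$}

By \eqref{gain}, $\|\gH u(t)\|^2\leq(1+t)^{-1}E_u(t/2)$. The same two bounds for $E_u$ give \eqref{grad L2} and \eqref{grad L1}. This completes the proof of Theorem \ref{Main Thm}. \qed

\section{Final remarks}\label{Sec final}

We first prove the claim made in Remark \ref{Rem statement}.

\begin{proposition}\label{Prop false}
If $\|u_0\|_{H^1}$ is replaced by $\|\gH u_0\|$, then neither \eqref{grad L2} nor \eqref{ut L2} holds with a constant independent of the data.
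\end{proposition}

\begin{proof}
By \eqref{gain 2}, every solution satisfies $\|u'(t)\|^2\leq4(1+t)^{-1}e_u(0)$. Hence the modified \eqref{grad L2} would give $e_u(t)\lesssim(1+t)^{-1}e_u(0)$, and the first inequality in \eqref{gain 2} would then give the modified \eqref{ut L2}. It is therefore enough to refute the latter.

Suppose that it holds. Fix a nonzero $f\in\mathcal{C}_0^\infty(\Hn)$ and, for $R\geq1$, take $u_0(x,y,\tau)=f(x/R,y/R,\tau/R^2)$ and $u_1=0$. Then
\begin{equation*}
\|u_0\|_{L^1}=R^{\Q}\|f\|_{L^1},\qquad\|u_0\|=R^{\Q/2}\|f\|,\qquad\|\gH u_0\|=R^{\Q/2-1}\|\gH f\| .
\end{equation*}
From \eqref{u L1} and the modified \eqref{ut L2} we get, with a constant independent of $R$,
\begin{equation*}
R^{\Q/2}\|f\|\leq\|u(R^4)\|+\int_0^{R^4}\|u'(t)\|\,\dd t\lesssim1+R^{\Q/2-1}\log(1+R^4).
\end{equation*}
This is impossible for large $R$.
\end{proof}

Finally, the proof of Theorem \ref{Main Thm} uses the group only through left invariance, \eqref{Young}, Lemma \ref{Lem Poincare} and the bound $|B_r|\gtrsim r^{\Q}$ for $r\geq1$. Consider any connected unimodular Lie group with a left-invariant H\"ormander system of vector fields, and let $B_r$ be the Carnot--Carath\'eodory ball centred at the identity. Then \eqref{Young} is unchanged, and Lemma \ref{Lem Poincare} follows by integrating along horizontal curves. Consequently, if $|B_r|\geq c\,r^D$ for some $c,D>0$ and all $r\geq1$, the solutions of \eqref{weak} satisfy \eqref{u L2}--\eqref{ut L1} with $D$ in place of $\Q$ and with $C=C(c,D)$.

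\end{document}
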